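\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfU}{\mathsf{U}}
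\newcommand{\Var}{\mathrm{Var}}

\title[Quasistatic limit without viscosity]{The quasistatic limit of semilinear wave equations\\ with dry friction and no viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the slow-loading limit for a class of semilinear wave equations with nonconvex energy in which the only dissipation is dry friction. Along subsequences, and outside a countable set of times, solutions converge strongly in the energy space to a rate-independent evolution which satisfies an exact energy balance. Its jumps consist of heteroclinic orbits of the wave equation and of rate-independent sliding. The analysis rests on a compactness theorem, uniform in time, which shows that friction prevents the escape of energy to infinite frequencies. It holds for general, possibly noncyclic, monotone friction laws, and it also yields the strong convergence to rest of all finite-energy solutions.
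\end{abstract}

\maketitle

\section{\bf Introduction}

We study the limit as $\eps\to0$ in the doubly nonlinear wave equation
\begin{equation}\label{eq:intro}
\eps^2\ddot u+\partial\psi(\dot u)-\Delta u+\nabla W(u)\ni\ell(t)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
with homogeneous Dirichlet conditions on a bounded open set $\Omega\subset\R^n$. Here $\psi:\R^m\to[0,\infty)$ is convex, positively $1$-homogeneous, and positive away from the origin, $W$ is a possibly nonconvex potential, and $\ell$ is a load. The term $\partial\psi(\dot u)$ models dry friction, and $\eps$ is the ratio between the time scale of the waves and that of the load. Setting $\eps=0$ gives the \emph{rate-independent} system
\begin{equation}\label{eq:ris}
\partial\psi(\dot u)+\mathrm D\cE_t(u)\ni0,\qquad \cE_t(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)-\ell(t)\cdot u\Big)\dd x.
\end{equation}
If $\cE_t$ is nonconvex, solutions of \eqref{eq:ris} may jump, and \eqref{eq:ris} does not say where they land. Two questions arise: whether \eqref{eq:ris} describes the dynamics at all once a jump has occurred, and which jumps the dynamics selects.

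The usual way to select jumps is to replace inertia by a small viscosity, following {\sc Efendiev \& Mielke} \cite{EM} and {\sc Mielke, Rossi \& Savar\'e} \cite{MRS12,MRS16}. {\sc Roche, Rossi \& Stefanelli} \cite{RRS} proved a stability theorem for doubly nonlinear inclusions with noncyclic monotone operators. They observed that \eqref{eq:intro}, written as a Hamiltonian system, has this form, and proposed its quasistatic limit as an application \cite[Sec.~4.3]{RRS}. As they note, their coercivity assumption fails there. Moreover, their theorem produces \emph{local solutions}, defined by a stability condition and an energy inequality, and this notion says very little about jumps.

Limits of vanishing inertia have been studied from several sides. For convex energies and without viscosity we refer to {\sc Mielke, Petrov \& Martins} \cite{MPM} in the quadratic case, and to {\sc Gidoni \& Riva} \cite{GR} in finite dimension. With viscosity, {\sc Dal Maso \& Scala} \cite{DS} treated perfect plasticity, and {\sc Agostiniani} \cite{Ago} described jumps by heteroclinic orbits in finite dimension. The results closest to ours are those of {\sc Riva, Scilla \& Solombrino}. For nonconvex rate-independent systems they obtained an energy balance with an inertial jump cost, in finite dimension with a possibly degenerate viscosity \cite{RSS1}, and in infinite dimension in the presence of viscosity \cite{RSS2}. To our knowledge, the nonconvex infinite-dimensional problem without viscosity has remained open. Viscosity is not a mere technical aid here: for a debonding model, the quasistatic approximation is valid with damping \cite{Riva} and false without it \cite{LN}.

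The difficulty is the following. A jump releases an amount of energy of order one into waves, which then have to be followed for a time of order $1/\eps$ on their own scale. Viscosity would dissipate at a rate proportional to the kinetic energy. Dry friction dissipates at a rate comparable to the $L^1$-norm of the velocity, which is arbitrarily small for a concentrated wave of unit energy (Remark~\ref{rmk:norate}). If the nonlinearity moved energy to ever finer scales, part of it could survive indefinitely. Transfer to high frequencies does occur for other weakly damped Hamiltonian equations, see {\sc G\'erard \& Grellier} \cite{GG}. The classical proofs of compactness for damped waves use either contractivity \cite{DaS,Har} or a damping of at least linear growth \cite{CL}, and \eqref{eq:intro} has neither.

\medskip\noindent{\bf Our result.}
Theorem~\ref{thm:compact} states that no energy escapes: the states $(u_\eps(t),\eps\dot u_\eps(t))$ lie in one compact subset of the energy space, for all $t$ and $\eps$. Theorem~\ref{thm:limit} then answers both questions above. The kinetic energy vanishes outside a countable set of times, the limit obeys \eqref{eq:ris} in the form of an exact energy balance, and each jump is a chain of heteroclinic orbits of the wave equation with frozen load, possibly joined by rate-independent sliding. The data need not be small, smooth, or well prepared, and no nondegeneracy of the equilibria is required. For \eqref{eq:intro} the results cover
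\begin{itemize}
\item $n\le2$, any $\Omega$, and potentials of any polynomial growth;
\item any $n$, any $\Omega$, and bounded Lipschitz forces $\nabla W$, possibly plus a mass term;
\item $n=3$, rectangular boxes, and forces of cubic growth.
\end{itemize}
We do not know whether they hold for general unbounded forces on general domains when $n\ge3$. We also need friction to act on every component of $u$, which excludes the elastoplastic system of \cite[Sec.~4.3]{RRS}.

The idea is to estimate the flux of energy through a small time scale $h$. Friction contributes to it with the good sign, by monotonicity. Consider a unit time window in which an energy $D$ is dissipated. We show that the flux caused by the nonlinearity is always $O(D)$, and that it is much smaller than $D$ unless $h$ lies in a range determined by $D$. Among many widely separated scales, each window can therefore be active at one scale at most. Since the total dissipation is bounded, some scale is crossed by almost no energy during the entire evolution. Measuring the flux by mollification is borrowed from {\sc Constantin, E \& Titi} \cite{CET}, pigeonholing over separated scales is a well-known device of {\sc Bourgain} (see \cite{Tao}), and the reparameterization used to resolve jumps goes back to \cite{EM}.

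\medskip\noindent{\bf Structure of the paper.}
Section~\ref{s:setup} contains the assumptions and the basic facts on the dynamic problem. In Section~\ref{s:main} we state the main results, deduce the long-time behavior of solutions, and give examples. The two main theorems are proved in Sections~\ref{s:proof1} and~\ref{s:proof2}. An estimate on large amplitudes, needed only for unbounded forces, is proved in Appendix~\ref{s:app}.

\section{\bf Setup and preliminary results}\label{s:setup}

\subsection{Basic assumptions}
Let $\Omega\subset\R^n$ be bounded and open, and let $H=L^2(\Omega;\R^m)$, with scalar product $(\cdot,\cdot)$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The following two assumptions are in force throughout.

\begin{assum}[The elastic operator]\label{ass:A}
The operator $A$ is self-adjoint in $H$, with $A\ge c>0$, and for some $d>0$
\begin{equation}\label{eq:ultra}
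\|e^{-sA}y\|_\infty\le Cs^{-d/4}\|y\|_2\qquad\text{for all }y\in H,\ 0<s\le1 .
\end{equation}
\end{assum}

The Dirichlet Laplacian satisfies \eqref{eq:ultra} with $d=n$, see \cite{Dav}. We set
\[
V=D(A^{1/2}),\qquad X=V\times H,\qquad \|(u,v)\|_X^2=\|A^{1/2}u\|_2^2+\|v\|_2^2 .
\]
By \eqref{eq:ultra} the operator $e^{-A}$ is Hilbert--Schmidt, so the embeddings $D(A)\subset V\subset H$ are compact.

\begin{assum}[The potential]\label{ass:W}
We have $W\in C^1(\R^m)$, $W(r)\ge-C(1+|r|)$, and $f:=\nabla W$ satisfies, for some $p\ge1$,
\begin{equation}\label{eq:growth}
|f(r)-f(r')|\le C(1+|r|+|r'|)^{p-1}|r-r'| .
\end{equation}
Moreover, one of the following holds:
\begin{itemize}
\item[\rm(W1)] $p=1$, $f$ is bounded, and $\|e^{-sA}y\|_\infty\le C\|y\|_\infty$ for $0<s\le1$;
\item[\rm(W2)] $d\le2$;
\item[\rm(W3)] $p=d=3$, and $A$ is the Dirichlet Laplacian on a rectangular box in $\R^3$.
\end{itemize}
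\end{assum}

We record some consequences. Put $q_*=\infty$ in case (W1) and $q_*=2$ otherwise, so that $q_*>d/2$. By duality, $e^{-sA}$ maps $L^1$ to $L^\infty$ with norm at most $Cs^{-d/2}$. From $y=e^{-\sigma A}y+\int_0^\sigma e^{-sA}Ay\dd s$ we get
\begin{equation}\label{eq:interp}
\|y\|_\infty\le C\sigma^{-d/2}\|y\|_1+C\sigma^{1-d/(2q_*)}\|Ay\|_{q_*}\qquad\text{for }y\in D(A),\ 0<\sigma\le1 .
\end{equation}
In case (W1), Riesz--Thorin interpolation and the formula $A^{-1}=\int_0^1e^{-sA}\dd s+e^{-A}A^{-1}$ show that
\begin{equation}\label{eq:resolvent}
A^{-1}:L^q\to L^r\ \text{ is bounded if }2\le q\le r\le\infty\text{ and }1/q-1/r<2/d .
\end{equation}
In case (W2), let $P_j$ be the spectral projection of $A^{1/2}$ on $[2^j,2^{j+1})$ for $j\ge0$, and on $[0,1)$ for $j=-1$. Then \eqref{eq:ultra} and duality give
\begin{equation}\label{eq:bernstein}
\|P_jy\|_\infty\le C2^j\|P_jy\|_2,\qquad \|P_jy\|_2\le C2^j\|y\|_1 ,
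\end{equation}
whence $V\subset L^q$ for every $q<\infty$. In all three cases, $f:V\to H$ is Lipschitz on bounded sets, and it maps bounded subsets of $V$ to bounded subsets of $L^{q_*}$. We write $\cW(u)=\int_\Omega W(u)\dd x$.

\begin{definition}[Friction laws and loads]
For $\kappa>0$, let $\cA_\kappa$ be the set of maximal monotone operators $a:\R^m\rightrightarrows\R^m$ such that
\begin{equation}\label{eq:class}
\zeta\cdot r\ge\kappa\min\{|r|,|r|^2\}\quad\text{and}\quad\zeta\cdot r\ge\kappa|\zeta|^2-1\qquad\text{whenever }\zeta\in a(r).
\end{equation}
For $R>0$, let $\cL_R$ be the set of locally absolutely continuous $L:[0,\infty)\to H$ with
\[
\sup_{\tau\ge0}\|L(\tau)\|_\infty+\int_0^\infty\|\dot L\|_2\dd\tau\le R .
\]
\end{definition}

Cyclic monotonicity is not required. By \eqref{eq:class} we have $|\zeta|\le C(1+|r|)$, so that $a$ is everywhere defined. The case of main interest is that of a bounded $a$, such as $a=\partial\psi$.

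\subsection{The dynamic problem}
On the time scale $\tau=t/\eps$ of the waves we consider
\begin{equation}\label{eq:fast}
\ddot u+a(\dot u)+Au+f(u)\ni L(\tau).
\end{equation}
A \emph{solution} on an interval $I$ is a curve $U=(u,v)\in C(I;X)$ with $\dot u=v$, for which there exists $\xi\in L^\infty_{\rm loc}(I;H)$ such that
\[
\xi\in a(v)\ \text{ a.e. in }I\times\Omega,\qquad \dot v+Au=G:=L-f(u)-\xi\ \text{ in }V^* .
\]
As for every linear wave equation, $\frac{\mathrm d}{\mathrm d\tau}\frac12\|U\|_X^2=(G,v)$. The energy dissipated in $I'\subset I$ is
\[
\sD(I')=\int_{I'}(\xi,v)\dd\tau .
\]
For a constant load $L$, the constant solutions are the pairs $(u,0)$ with $u\in D(A)$ and $L-Au-f(u)\in a(0)$ a.e. in $\Omega$. We call them \emph{rest states}.

\begin{lemma}\label{l:wp}
For $a\in\cA_\kappa$, $L\in\cL_R$, and $U(0)\in X$, there is a unique solution on $[0,\infty)$. The quantity
\begin{equation}\label{eq:energy}
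\tfrac12\|U(\tau)\|_X^2+\cW(u(\tau))-(L(\tau),u(\tau))+\sD([0,\tau])+\int_0^\tau(\dot L,u)\dd\sigma
\end{equation}
is constant. With $C$ depending only on $A$, $W$, $\kappa$, $R$, and a bound for $\|U(0)\|_X$, we have
\begin{equation}\label{eq:apriori}
\sup_{\tau\ge0}\|U(\tau)\|_X+\|G\|_{L^\infty(0,\infty;H)}+\sD([0,\infty))\le C .
\end{equation}
\end{lemma}

\begin{proof}
The operator $(u,v)\mapsto(-v,Au+a(v))$ is maximal monotone in $X$, as the sum of a skew-adjoint operator and an everywhere defined maximal monotone one. Local existence follows from \cite[Ch.~III]{Bre} and a contraction argument. The selection $\xi$ is obtained as a weak limit along approximating strong solutions, thanks to the linear growth of $a$. By monotonicity, two solutions with the same $a$ satisfy
\begin{equation}\label{eq:contdep}
\|U_1(\tau)-U_2(\tau)\|_X\le\|U_1(0)-U_2(0)\|_X+\int_0^\tau\big(\|L_1-L_2\|_2+\|f(u_1)-f(u_2)\|_2\big)\dd\sigma ,
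\end{equation}
which gives uniqueness. The quantity \eqref{eq:energy} is constant because $\frac{\mathrm d}{\mathrm d\tau}\cW(u)=(f(u),v)$. Its first three terms add up to at least $\frac14\|U\|_X^2-C$, and its last term is bounded by $CR\sup_{[0,\tau]}\|U\|_X$. This yields \eqref{eq:apriori} and global existence.
\end{proof}

Recall that $a_k\to a$ \emph{in the graph sense} if every point of the graph of $a$ is a limit of points of the graphs of $a_k$.

\begin{lemma}\label{l:closure}
Let $a_k,a\in\cA_\kappa$ with $a_k\to a$ in the graph sense, and let $L_k\to L$ in $C(I;H)$, where $I$ is a compact interval. Let $U_k$ be corresponding solutions on $I$ with values in a fixed compact set $\cK\subset X$. Then a subsequence converges in $C(I;X)$ to a solution of \eqref{eq:fast}, and the dissipated energies converge on every subinterval.
\end{lemma}

\begin{proof}
The curves $U_k$ are uniformly Lipschitz in $H\times V^*$. As they take values in $\cK$, they are equicontinuous in $X$. Along a subsequence, $U_k\to U$ uniformly and $\xi_k\rightharpoonup\xi$ in $L^2(I;H)$, so the equation and the dissipated energies pass to the limit. For each $\zeta\in a(r)$, graph convergence gives $(\xi-\zeta)\cdot(v-r)\ge0$ a.e. Using a countable dense subset of the graph and maximality, we conclude that $\xi\in a(v)$ a.e.
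\end{proof}

\section{\bf Main results}\label{s:main}

Our first result is the compactness of all trajectories, uniformly with respect to time, load, and friction law.

\begin{theorem}[No escape of energy]\label{thm:compact}
Let $\kappa,R>0$ and let $\cK_0\subset X$ be compact. Then there is a compact set $\cK\subset X$ such that every solution of \eqref{eq:fast} with $a\in\cA_\kappa$, $L\in\cL_R$, and $U(0)\in\cK_0$ satisfies
\[
U(\tau)\in\cK\qquad\text{for all }\tau\ge0 .
\]
\end{theorem}

Since $\cL_R$ is invariant under rescaling of time, the theorem applies uniformly in $\eps$ to
\begin{equation}\label{eq:slow}
\eps^2\ddot u_\eps+a_\eps(\eps\dot u_\eps)+Au_\eps+f(u_\eps)\ni\ell(t).
\end{equation}
For $A=-\Delta$ and $a_\eps=\partial\psi$ this is \eqref{eq:intro}, because $\partial\psi$ is $0$-homogeneous. From now on $\eps$ runs through a sequence tending to $0$.

\begin{assum}\label{ass:limit}
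We have $\ell\in\cL_R$ and $(u_\eps(0),\eps\dot u_\eps(0))\to U_0=(u_0,v_0)$ in $X$. The operators $a_\eps,a\in\cA_\kappa$ satisfy $a_\eps\to a$ in the graph sense and $a_\eps(0)=a(0)=:K^*$, where $K^*$ is a neighborhood of $0$.
\end{assum}

A load given on a bounded interval $[0,T]$ is simply extended by its final value. The set $K^*$ is compact and convex. We put
\[
\psi(r)=\max_{\zeta\in K^*}\zeta\cdot r,\qquad\Psi(w)=\int_\Omega\psi(w)\dd x ,
\]
so that $\Psi$ is comparable to the $L^1$-norm. By monotonicity,
\begin{equation}\label{eq:psi}
\zeta\cdot r\ge\psi(r)\qquad\text{whenever }\zeta\in a_\eps(r).
\end{equation}
We denote by $\Var_\psi(w;I)$ the supremum of the sums $\sum_i\Psi(w(t_i)-w(t_{i-1}))$ over finite increasing families in $I$. If $w$ is Lipschitz with values in $L^1$, then
\[
|\dot w|_\psi(s)=\lim_{h\downarrow0}h^{-1}\Psi(w(s+h)-w(s))
\]
exists a.e., and $\Var_\psi(w;I)=\int_I|\dot w|_\psi\dd s$, see \cite[Sec.~2]{RMS}. The potential and the total energy are
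\[
\cE_t(u)=\tfrac12\|A^{1/2}u\|_2^2+\cW(u)-(\ell(t),u),\qquad\cH_t(u,v)=\tfrac12\|v\|_2^2+\cE_t(u).
\]
The \emph{frozen equation} at time $t$ is \eqref{eq:fast} with the constant load $\ell(t)$. Its set of rest states is denoted by $\cR_t$.

\begin{definition}[Transition]\label{def:trans}
A \emph{transition} at time $t$ is a continuous curve $\sfU=(\sfu,\sfv):[s_-,s_+]\to X$, with $\sfu$ Lipschitz in $L^1$, which has the following properties. Here $\Sigma=\{s:\sfU(s)\in\cR_t\}$.
\begin{itemize}
\item[(T1)] The function $s\mapsto\cH_t(\sfU(s))+s$ is constant.
\item[(T2)] We have $s_+\in\Sigma$, and $|\dot\sfu|_\psi=1$ a.e. in $\Sigma$.
\item[(T3)] Every connected component $\Gamma$ of $[s_-,s_+]\setminus\Sigma$ is traced by a solution $Z$ of the frozen equation. This means that $Z=\sfU\circ\sigma$, where $\sigma$ is continuous and nondecreasing, with range between $\Gamma$ and $\overline\Gamma$. The solution $Z$ is defined on $\R$ if $s_-\notin\Gamma$, and on $[0,\infty)$ if $s_-\in\Gamma$.
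\end{itemize}
The \emph{cost} of the transition is $s_+-s_-$.
\end{definition}

Thus, if $s_-\notin\Gamma$, the solution $Z$ is a heteroclinic orbit, converging strongly in $X$ to rest states at $\pm\infty$. By (T1), the length of $\Gamma$ is the energy dissipated by $Z$. On $\Sigma$ the system slides through rest states and loses exactly the work of friction. Hence the cost equals
\[
\int_\Sigma|\dot\sfu|_\psi\dd s+\sum_\Gamma\big(\text{energy dissipated by the orbit tracing }\Gamma\big).
\]

\begin{theorem}[Quasistatic limit]\label{thm:limit}
Let Assumption~\ref{ass:limit} hold and let $u_\eps$ solve \eqref{eq:slow}. There exist a subsequence, an at most countable set $J\subset[0,\infty)$, and a curve $u:[0,\infty)\to V$ with $u(0)=u_0$, such that the following holds. The curve $u$ has bounded variation in $L^1$. In $V$ it is left-continuous, has right limits, and is continuous outside $J$. Moreover:
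\begin{itemize}
\item[\rm(i)] \emph{(Strong convergence.)} If $t\notin J$ and $t_\eps\to t$, then
\[
u_\eps(t_\eps)\to u(t)\ \text{ in }V,\qquad\eps\dot u_\eps(t_\eps)\to0\ \text{ in }H .
\]
\item[\rm(ii)] \emph{(Local stability.)} For every $t>0$ we have $\ell(t)-Au(t)-f(u(t))\in K^*$ a.e. in $\Omega$.
\item[\rm(iii)] \emph{(Jump law.)} For every $t\in J$ there is a transition at time $t$, of cost $c(t)>0$, from $(u(t),0)$ to $(u(t+),0)$; for $t=0$ it starts from $U_0$ instead. It is the uniform limit of reparameterized arcs of $(u_\eps,\eps\dot u_\eps)$.
\item[\rm(iv)] \emph{(Energy balance.)} For every $t\notin J$,
\begin{equation}\label{eq:balance}
\cE_t(u(t))+\Var_\psi(u;[0,t])+\sum_{r\in J,\ r<t}\Big(c(r)-\Psi\big(u(r+)-u(r)\big)\Big)=\cH_0(U_0)-\int_0^t(\dot\ell,u)\dd r ,
\end{equation}
and all terms of the sum are nonnegative.
\end{itemize}
\end{theorem}

\begin{remark}
Dropping the sum in \eqref{eq:balance} gives the energy inequality of a local solution. The equality contains the flow rule. Indeed, suppose that $u$ is absolutely continuous in $H$ on an interval disjoint from $J$, and set $\zeta=\ell-Au-f(u)$. Differentiating \eqref{eq:balance} gives $(\zeta,\dot u)=\Psi(\dot u)$. Together with (ii), this means $\zeta\in\partial\psi(\dot u)$ a.e., which is \eqref{eq:ris}. So the vibrations created by earlier jumps cause no motion below the friction threshold. We do not claim that the limit is independent of the subsequence.
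\end{remark}

\subsection{Further results}
Theorem~\ref{thm:compact} supplies the compactness needed for the invariance principle. We obtain the long-time behavior of all finite-energy solutions, for dry friction as well as for saturated damping.

\begin{theorem}[Convergence to rest]\label{thm:rest}
Let $U$ solve \eqref{eq:fast} on $[0,\infty)$, with $a\in\cA_\kappa$ and $L\in\cL_R$. As $\tau\to\infty$, the distance in $X$ from $U(\tau)$ to the set of rest states for the load $L(\infty)$ tends to zero. If $a(0)$ is a neighborhood of $0$, then $U(\tau)$ converges in $X$ to a single rest state.
\end{theorem}

\begin{proof}
Let $\tau_k\to\infty$. By Theorem~\ref{thm:compact} and Lemma~\ref{l:closure}, a subsequence of $U(\tau_k+\cdot)$ converges in $C([0,1];X)$ to a solution with load $L(\infty)$. By \eqref{eq:apriori} this solution dissipates no energy. Its velocity therefore vanishes, and it is a rest state. If $a(0)$ is a neighborhood of $0$, then $\xi\cdot v\ge c|v|$ by monotonicity. Hence $\int_0^\infty\|v\|_1\dd\tau<\infty$ and $u(\tau)$ converges in $L^1$, so the limit point is unique.
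\end{proof}

\begin{remark}\label{rmk:norate}
The convergence is not uniform on bounded sets of data. Take $\Omega=(0,1)$, $A=-\partial_x^2$, $f=L=0$, $a=\partial|\cdot|$, and $U(0)=(0,k^{1/2}1_{(0,1/k)})$. The free wave $\hat U$ with these data has $\|\hat U\|_X=1$, and $\|\hat v\|_1\le k^{-1/2}$ by d'Alembert's formula. Then
\[
\frac{\mathrm d}{\mathrm d\tau}\frac12\|U-\hat U\|_X^2=-(\xi,v-\hat v)\le k^{-1/2} .
\]
Thus $U$ keeps almost all its energy for times much shorter than $k^{1/2}$.
\end{remark}

\subsection{Examples}
Case (W2) contains strings and membranes of arbitrary shape on a rough support, with any polynomial potential bounded from below. It contains clamped plates, since \eqref{eq:ultra} holds with $d=2$ whenever $V\subset L^\infty$. It also contains planar linear elasticity on a smooth domain with Dirichlet conditions, by Agmon's inequality $\|y\|_\infty^2\le C\|y\|_2\|y\|_{H^2}$. Case (W1) contains the sine-Gordon equation in every dimension and, with $A=-\Delta+1$, double wells such as $\frac12|r|^2-2(1+|r|^2)^{1/2}$. Case (W3) contains $W(r)=(1-|r|^2)^2$ in a three-dimensional box.

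Besides $a_\eps=\partial\psi$, Assumption~\ref{ass:limit} allows $a_\eps=\partial\psi+\nu_\eps B$, where $0\le\nu_\eps\to\nu<\infty$ and the matrix $B$ has positive definite symmetric part. These operators are noncyclic if $B$ is not symmetric and $\nu_\eps>0$. The results are thus uniform with respect to an added viscosity $\eps\nu_\eps B\dot u_\eps$, down to $\nu_\eps=0$. Theorems~\ref{thm:compact} and~\ref{thm:rest} also apply to the saturated feedback $a(r)=r/\max\{1,|r|\}$.

\section{\bf Proof of Theorem \ref{thm:compact}}\label{s:proof1}

\noindent{\bf Outline.}
In Step~1 we bound the energy carried by oscillations faster than $h$ in terms of a flux. In Steps~2 and~3 we give three estimates for the flux in a unit time window. In Step~4 we combine them to find a scale with small total flux, and in Step~5 we conclude.

\begin{notation}
In this section and in the Appendix, $U=(u,v)$ is any solution as in Theorem~\ref{thm:compact}. Constants may depend on $A,W,\kappa,R,\cK_0$, but never on the solution or on time. Any further dependence is shown by a subscript. Fix an even, nonnegative $\rho\in C_c^\infty((-1,1)\setminus\{0\})$ with integral $1$. For $0<h\le1$ let $\rho_h=h^{-1}\rho(\cdot/h)$, and let $w^h=\rho_h*w$ denote convolution in time. For integers $k\ge1$ we set
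\[
I_k=[k,k+1],\qquad I_k^*=[k-1,k+2],\qquad Q_k=I_k\times\Omega .
\]
We split $v=v^\sharp+v^\flat$ and $\xi=\xi^\sharp+\xi^\flat$, where $v^\sharp=v1_{\{|v|>1\}}$ and $\xi^\sharp=\xi1_{\{\xi\cdot v>1\}}$. By \eqref{eq:class},
\begin{equation}\label{eq:split}
|v^\flat|\le1,\qquad|\xi^\flat|\le C,\qquad|v^\sharp|+|v^\flat|^2+|\xi^\sharp|^2\le C\,\xi\cdot v .
\end{equation}
\end{notation}

Unbounded forces are handled by the following estimate, proved in Appendix~\ref{s:app}.

\begin{proposition}\label{prop:large}
In cases {\rm(W2)} and {\rm(W3)} there is a constant $K>0$ such that, with $\beta(r)=(|r|-K)_+^p$,
\begin{equation}\label{eq:large}
\int_0^\infty\|\beta(u)\|_2\dd\tau\le C .
\end{equation}
\end{proposition}

In case (W1) we put $\beta=0$. In all cases $\beta$ is convex, and
\begin{equation}\label{eq:fsplit}
|f(r)-f(r')|\le C\min\{1,|r-r'|\}+C\beta(r)+C\beta(r') .
\end{equation}
In cases (W2) and (W3) this follows from \eqref{eq:growth}, by distinguishing whether or not $\max\{|r|,|r'|\}\le K+1$. By \eqref{eq:apriori} and \eqref{eq:large}, the numbers
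\begin{equation}\label{eq:bk}
b_k:=\sD(I_k^*)+\int_{I_k^*}\|\beta(u)\|_2\dd\tau\qquad\text{satisfy}\qquad\sum_{k\ge1}b_k\le C .
\end{equation}

\medskip\noindent{\bf Step 1 - The flux inequality.}
Define
\[
\Phi_h(\tau)=\frac12\int_0^h\rho_h(s)\|U(\tau+s)-U(\tau)\|_X^2\dd s,\qquad
\Pi_k(h)=\int_{Q_k}|f(u)-f(u^h)|\,|v^h| .
\]
We claim that
\begin{equation}\label{eq:flux}
\Phi_h(T)\le\Phi_h(1)+Ch+\sum_{k\ge1}\Pi_k(h)\qquad\text{for all }T\ge1 .
\end{equation}
Let $F=L-f(u)$ and $\delta_sw=w(\cdot+s)-w$ for $0<s<h$. By monotonicity, $(\delta_s\xi,\delta_sv)\ge0$. Since $F$ and $v$ are bounded in $H$, we obtain
\[
\Big[\tfrac12\|\delta_sU\|_X^2\Big]_1^T\le\int_1^T(\delta_sF,\delta_sv)\dd\tau
\le\int_1^T\big(F(\tau),2v(\tau)-v(\tau+s)-v(\tau-s)\big)\dd\tau+Cs .
\]
Multiply by $\rho_h(s)$ and integrate over $(0,h)$. As $\rho$ is even,
\[
\Phi_h(T)-\Phi_h(1)\le\int_1^T(L-f(u),v-v^h)\dd\tau+Ch .
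\]
Now $\|u-u^h\|_2\le Ch$ at all times $\tau\ge1$. Therefore
\[
\int_1^T(L,v-v^h)\dd\tau=\Big[(L,u-u^h)\Big]_1^T-\int_1^T(\dot L,u-u^h)\dd\tau\le Ch .
\]
Finally, the chain rule gives
\[
-\int_1^T(f(u),v-v^h)\dd\tau=\Big[\cW(u^h)-\cW(u)\Big]_1^T+\int_1^T\big(f(u)-f(u^h),v^h\big)\dd\tau ,
\]
and $|\cW(u^h)-\cW(u)|\le C\|u-u^h\|_2\le Ch$. This proves \eqref{eq:flux}.

\medskip\noindent{\bf Step 2 - Windows with little dissipation.}
We claim that for every $h$ there is $\eta(h)\in(0,h^2]$, independent of $k$ and of the solution, with the following property. If $b_k\le\eta(h)$, then on $I_k$
\begin{equation}\label{eq:quiet}
v^h=w_1+w_2,\qquad\|w_1(\tau)\|_\infty\le h,\qquad\|w_2(\tau)\|_2\le Cb_k^{1/2} .
\end{equation}
Let $z$ solve $\ddot z+Az=-\xi^\sharp$ on $I_k^*$, with zero data at $k-1$. By \eqref{eq:split} and the linear energy estimate, $\|(z,\dot z)\|_X\le Cb_k^{1/2}$. We take $w_2=\dot z^h$. The function $\tilde u=u-z$ solves
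\[
\ddot{\tilde u}+A\tilde u=\tilde G:=L-f(u)-\xi^\flat,\qquad\|\tilde G\|_{q_*}\le C .
\]
Fix $\tau\in I_k$ and let $y_j=\partial_\tau^{2j+1}\tilde u^h(\tau)$ for $j\ge0$, so that $y_0=w_1(\tau)$. Then
\[
\|y_j\|_2\le C_{h,j},\qquad Ay_j=\partial_\tau^{2j+1}\tilde G^h(\tau)-y_{j+1} .
\]
It follows that $\|Ay_0\|_{q_*}\le C_h$. This is immediate if $q_*=2$. In case (W1), suppose that all $y_j$ are bounded in $L^q$ by constants $C_{h,j}$. By \eqref{eq:resolvent} the same is then true in $L^r$ whenever $1/q-1/r<2/d$. Finitely many repetitions lead from $q=2$ to $r=\infty$, as required.

On the other hand, $\|y_0\|_1\le C_hb_k^{1/2}$ by \eqref{eq:split}. We now apply \eqref{eq:interp} to $y_0$. Choosing first $\sigma$ and then $\eta(h)$ small, we obtain $\|y_0\|_\infty\le h$.

\medskip\noindent{\bf Step 3 - Three bounds for the flux.}
We show that, with $C$ independent of $h$ and $k$,
\begin{align}
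\Pi_k(h)&\le Cb_k, \label{eq:b1}\\
\Pi_k(h)&\le Ch^{1/2}b_k\qquad\text{if }b_k\le\eta(h), \label{eq:b2}\\
\Pi_k(h)&\le Ch^{1/5}. \label{eq:b3}
\end{align}
On $Q_k$ we have $\min\{1,|u-u^h|\}\le\phi^\sharp+\phi^\flat$, where
\[
\phi^\sharp(\tau)=\min\Big\{1,\int_{\tau-h}^{\tau+h}|v^\sharp|\dd\sigma\Big\},\qquad\phi^\flat(\tau)=\int_{\tau-h}^{\tau+h}|v^\flat|\dd\sigma .
\]
By \eqref{eq:split},
\[
\int_{Q_k}(\phi^\sharp)^2\le\int_{Q_k}\phi^\sharp\le Chb_k,\qquad\phi^\flat\le2h,\qquad\int_{Q_k}(\phi^\flat)^2\le Ch^2b_k .
\]
Writing $v^h=(v^\sharp)^h+(v^\flat)^h$, we deduce $\int_{Q_k}\phi^\flat|v^h|\le Chb_k$. Moreover, $\beta(u^h)\le\beta(u)^h$ by Jensen's inequality. Hence \eqref{eq:fsplit} yields
\begin{equation}\label{eq:b0}
\Pi_k(h)\le Chb_k+C\int_{Q_k}\phi^\sharp|v^h|+Cb_k\sup_{I_k}\|v^h\|_2 .
\end{equation}
Since $\phi^\sharp|v^h|\le|(v^\sharp)^h|+\phi^\sharp$ and $\|v^h\|_2\le C$, we get \eqref{eq:b1}. If $b_k\le\eta(h)\le h^2$, then \eqref{eq:quiet} gives $\sup_{I_k}\|v^h\|_2\le Ch$ and
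\[
\int_{Q_k}\phi^\sharp|v^h|\le h\int_{Q_k}\phi^\sharp+Cb_k^{1/2}\Big(\int_{Q_k}(\phi^\sharp)^2\Big)^{1/2}\le Ch^{1/2}b_k .
\]
Inserting these in \eqref{eq:b0} proves \eqref{eq:b2}.

In case (W1), \eqref{eq:b3} follows from $\|f(u)-f(u^h)\|_2\le Ch$. In the other two cases, $u$ is bounded in $L^4(I_k^*;L^{12})$. Under (W2) this is the embedding $V\subset L^{12}$, and under (W3) it is the Strichartz estimate \eqref{eq:str2}. By \eqref{eq:growth} and H\"older's inequality,
\[
\|f(u)-f(u^h)\|_2\le C\|u-u^h\|_6\le C\|u-u^h\|_2^{1/5}\|u-u^h\|_{12}^{4/5} .
\]
Integration over $I_k$ gives \eqref{eq:b3}.

\medskip\noindent{\bf Step 4 - Choice of the scale.}
Let $M\ge1$ be an integer. Choose $h_1\ge h_2\ge\dots\ge h_M>0$ such that
\[
h_1=M^{-2},\qquad h_{i+1}^{1/5}\le M^{-1}\eta(h_i) .
\]
These numbers do not depend on the solution. Fix $k$, and let $i_0$ be the first index with $b_k>\eta(h_{i_0})$, or $i_0=M+1$ if there is none. For $i<i_0$, estimate \eqref{eq:b2} gives $\Pi_k(h_i)\le Cb_k/M$. For $i>i_0$, estimate \eqref{eq:b3} gives
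\[
\Pi_k(h_i)\le Ch_{i_0+1}^{1/5}\le C\eta(h_{i_0})/M\le Cb_k/M .
\]
For $i=i_0$ we use \eqref{eq:b1}. Altogether $\sum_{i=1}^M\Pi_k(h_i)\le Cb_k$, with $C$ independent of $M$. We sum over $k$ and use \eqref{eq:bk}. Thus for each solution there is $h\in\{h_1,\dots,h_M\}$ such that
\begin{equation}\label{eq:good}
\sum_{k\ge1}\Pi_k(h)\le C/M .
\end{equation}

\medskip\noindent{\bf Step 5 - Conclusion of the proof.}
Apply \eqref{eq:contdep} to $U(\cdot+s)$ and $U$, for $0<s\le1$. The Gronwall Lemma gives
\[
\sup_{0\le\tau\le1}\|U(\tau+s)-U(\tau)\|_X\le C\big(\|U(s)-U(0)\|_X+s\big).
\]
By \eqref{eq:apriori}, $U(s)$ differs by at most $Cs$ from the linear evolution of $U(0)$. As $\cK_0$ is compact, the right-hand side tends to zero with $s$, uniformly over all solutions. Combining this with \eqref{eq:flux} and \eqref{eq:good}, we find numbers $\omega_M\to0$ such that each solution satisfies
\[
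\sup_{\tau\ge0}\Phi_h(\tau)\le\omega_M\qquad\text{for some }h\in\{h_1,\dots,h_M\} .
\]
For this $h$ set $(\bar u,\bar v)=2\int_0^h\rho_h(s)U(\tau+s)\dd s$. By Jensen's inequality, $\|U(\tau)-(\bar u,\bar v)\|_X^2\le4\omega_M$. Since $\rho_h$ vanishes near $0$ and $h$, integration by parts gives
\[
\bar v=-2\int_0^h\rho_h'(s)u(\tau+s)\dd s,\qquad
A\bar u=2\int_0^h\big(\rho_h(s)G(\tau+s)+\rho_h'(s)v(\tau+s)\big)\dd s .
\]
Hence $(\bar u,\bar v)$ lies in the ball of radius $C/h_M$ of $D(A)\times V$, which is relatively compact in $X$. All states of all solutions are within distance $2\omega_M^{1/2}$ of this ball. As $M$ is arbitrary, they form a totally bounded set, and we let $\cK$ be its closure. \qed

\section{\bf Proof of Theorem \ref{thm:limit}}\label{s:proof2}

\noindent{\bf Outline.}
We parameterize the solutions by time plus dissipated energy and obtain a continuous limit curve in $[0,\infty)\times X$. We then examine it separately where it is at rest and where it is not.

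Let $U_\eps(\tau)=(u_\eps(\eps\tau),\eps\dot u_\eps(\eps\tau))$. This curve solves \eqref{eq:fast} with friction law $a_\eps$ and load $\ell(\eps\,\cdot)\in\cL_R$. By Theorem~\ref{thm:compact}, all $U_\eps$ take values in one compact set $\cK$. Being uniformly Lipschitz in $H\times V^*$, they are uniformly equicontinuous in $X$.

\medskip\noindent{\bf Step 1 - Reparameterization and compactness.}
Let $s_\eps(\tau)=\eps\tau+\sD_\eps([0,\tau])$, and let $\tau_\eps$ be its inverse function. Put
\[
\sft_\eps=\eps\tau_\eps,\qquad\sfU_\eps=(\sfu_\eps,\sfv_\eps)=U_\eps\circ\tau_\eps .
\]
By \eqref{eq:apriori} we have $s-C\le\sft_\eps(s)\le s$. By \eqref{eq:psi},
\begin{equation}\label{eq:lip}
\sft_\eps(s_2)-\sft_\eps(s_1)+\Psi\big(\sfu_\eps(s_2)-\sfu_\eps(s_1)\big)\le s_2-s_1\qquad\text{for }s_1<s_2 .
\end{equation}
Thus the $\sfu_\eps$ are uniformly Lipschitz in $L^1$, and hence equicontinuous in $V$ by compactness of $\cK$.

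The $\sfv_\eps$ are equicontinuous in $H$. Indeed, suppose that $\|\sfv_\eps(s_2)-\sfv_\eps(s_1)\|_2\ge\delta$. By equicontinuity of $U_\eps$, the interval $[\tau_\eps(s_1),\tau_\eps(s_2)]$ has length at least $c_\delta>0$. At one of its endpoints the velocity has $L^2$-norm at least $\delta/2$. It therefore has $L^2$-norm at least $\delta/4$ on a subinterval of length $c_\delta'>0$. By compactness of $\cK$, its $L^1$-norm is at least $c_\delta''>0$ there. By \eqref{eq:psi}, $s_2-s_1$ is then bounded below by a positive number depending only on $\delta$.

By the Ascoli theorem, along a subsequence $(\sft_\eps,\sfU_\eps)\to(\sft,\sfU)$ locally uniformly on $[0,\infty)$. The limit $\sfU=(\sfu,\sfv)$ is continuous in $X$, with $\sfU(0)=U_0$. The function $\sft$ is nondecreasing and onto $[0,\infty)$, and \eqref{eq:lip} holds for $(\sft,\sfu)$.

\medskip\noindent{\bf Step 2 - The limit evolution.}
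Write $\sft^{-1}(t)=[s_-(t),s_+(t)]$, and set
\[
c(t)=s_+(t)-s_-(t),\qquad J=\{t:c(t)>0\},\qquad u(t)=\sfu(s_-(t)).
\]
Then $J$ is at most countable, $u$ is left-continuous in $V$, and $u(t+)=\sfu(s_+(t))$. By \eqref{eq:lip} and the bound $s-\sft(s)\le C$, the total variation of $u$ in $L^1$ is finite. Also, $\Psi(u(t+)-u(t))\le c(t)$.

If $t_\eps\to t\notin J$, every cluster point of the bounded sequence $s_\eps(t_\eps/\eps)$ belongs to $\sft^{-1}(t)$. Hence
\begin{equation}\label{eq:conv}
\big(u_\eps(t_\eps),\eps\dot u_\eps(t_\eps)\big)\to\sfU(s_-(t))\qquad\text{in }X .
\end{equation}
By \eqref{eq:conv} and dominated convergence, we can pass to the limit in \eqref{eq:energy}. This gives
\begin{equation}\label{eq:parbal}
\cH_{\sft(s)}(\sfU(s))+s-\sft(s)=\cH_0(U_0)-\int_0^{\sft(s)}(\dot\ell,u)\dd r\qquad\text{for all }s\ge0 .
\end{equation}
We now let $\Sigma=\{s\ge0:\sfU(s)\in\cR_{\sft(s)}\}$. This set is closed, because $K^*$ is compact and convex.

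\medskip\noindent{\bf Step 3 - The dynamic arcs.}
Let $s_0\notin\Sigma$ and $t=\sft(s_0)$. Along a further subsequence, either $\tau_\eps(s_0)\to\infty$, or $\tau_\eps(s_0)$ converges. In the first case put $\theta_\eps=\tau_\eps(s_0)$ and $I=\R$. In the second case $t=0$, and we put $\theta_\eps=0$ and $I=[0,\infty)$.

By Lemma~\ref{l:closure} and a diagonal argument, we may assume that $U_\eps(\theta_\eps+\cdot)$ converges locally uniformly on $I$ to a solution $Z$ of the frozen equation at time $t$. At the same time, $s_\eps(\theta_\eps+\cdot)$ converges pointwise to a function $\sigma$ whose increments are the energies dissipated by $Z$. This function is continuous, nondecreasing, and bounded, and its range contains $s_0$. By the uniform convergence in Step~1,
\[
\sft\circ\sigma=t,\qquad\sfU\circ\sigma=Z\qquad\text{on }I .
\]
Let $\sigma_-=\inf\sigma$ and $\sigma_+=\sup\sigma$. Then $Z(\theta)\to\sfU(\sigma_+)$ as $\theta\to\infty$. Lemma~\ref{l:closure}, applied to translates of $Z$, shows that this limit is a rest state. So $\sigma_+\in\Sigma$. In the first case we find likewise that $\sigma_-\in\Sigma$, while in the second case $\sigma_-=\sigma(0)=0$.

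If $Z(\theta)$ is a rest state for some $\theta$, then $Z$ is constant on $[\theta,\infty)$ by uniqueness, and $\sigma(\theta)=\sigma_+$. Hence no value of $\sigma$ below $\sigma_+$ lies in $\Sigma$. The component of $[0,\infty)\setminus\Sigma$ containing $s_0$ is therefore $(\sigma_-,\sigma_+)$ in the first case, and $[0,\sigma_+)$ in the second. On this component $\sft$ is constant, and the component is traced by $Z$ in the sense of (T3).

Since $\sft$ is locally constant outside $\Sigma$, we have $s_+(t)\in\Sigma$ for all $t\ge0$, and $s_-(t)\in\Sigma$ for all $t>0$. Together with \eqref{eq:conv}, this proves (i) and (ii).

\medskip\noindent{\bf Step 4 - The flow rule at rest states.}
We claim that
\begin{equation}\label{eq:flow}
\dot\sft+|\dot\sfu|_\psi=1\qquad\text{a.e. in }\Sigma .
\end{equation}
The inequality $\le$ follows from \eqref{eq:lip}. For the converse, let $s_1<s_2$ belong to $\Sigma$, and write $t_i=\sft(s_i)$, $w_i=\sfu(s_i)$, and $w=w_2-w_1$. From \eqref{eq:parbal} we get
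\begin{equation}\label{eq:incr}
(s_2-s_1)-(t_2-t_1)=\cE_{t_1}(w_1)-\cE_{t_1}(w_2)+\int_{t_1}^{t_2}\big(\dot\ell(r),w_2-u(r)\big)\dd r .
\end{equation}
Since $(w_i,0)$ are rest states in $\cK$, we have $\|Aw_i\|_{q_*}\le C$. By \eqref{eq:interp}, $\|w_i\|_\infty\le C$, and $\|w\|_\infty\to0$ as $s_2\downarrow s_1$. Now $f$ is Lipschitz on bounded subsets of $\R^m$, and $\zeta=\ell(t_1)-Aw_1-f(w_1)$ takes values in $K^*$. Therefore
\[
\cE_{t_1}(w_1)-\cE_{t_1}(w_2)\le(\zeta,w)+C\|w\|_2^2\le\Psi(w)+C\|w\|_\infty\|w\|_1=\Psi(w)+o(s_2-s_1).
\]
The last term in \eqref{eq:incr} is at most
\[
\big(\Lambda(s_2)-\Lambda(s_1)\big)\sup_{[s_1,s_2]}\|w_2-\sfu\|_2,\qquad\text{where }\Lambda(s)=\int_0^{\sft(s)}\|\dot\ell\|_2\dd r .
\]
This is $o(s_2-s_1)$ if the monotone function $\Lambda$ is differentiable at $s_1$. At almost every $s_1\in\Sigma$ the derivatives $\dot\Lambda$, $\dot\sft$, and $|\dot\sfu|_\psi$ exist, and $\Sigma$ accumulates from the right. Dividing \eqref{eq:incr} by $s_2-s_1$ and letting $s_2\downarrow s_1$ in $\Sigma$, we obtain \eqref{eq:flow}.

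\medskip\noindent{\bf Step 5 - Conclusion of the proof.}
For $t\in J$, the restriction of $\sfU$ to $[s_-(t),s_+(t)]$ is a transition. Indeed, (T1) is \eqref{eq:parbal}, (T2) follows from Step~3 and \eqref{eq:flow}, and (T3) was shown in Step~3. This proves (iii).

Let $B=\{s:\sft(s)\notin J\}$, which is contained in $\Sigma$. Take $t\notin J$ and $s=s_-(t)$. By \eqref{eq:flow},
\begin{equation}\label{eq:last1}
s-t=\int_0^s(1-\dot\sft)\dd s'=\int_{B\cap[0,s]}|\dot\sfu|_\psi\dd s'+\sum_{r\in J,\ r<t}c(r).
\end{equation}
Let $\tilde\sfu$ be obtained from $\sfu$ by affine interpolation on each interval $[s_-(r),s_+(r)]$, $r\in J$. This curve is Lipschitz in $L^1$ and equals $\sfu$ on $B$, so the two curves have the same metric derivative a.e. in $B$. Moreover, $\Var_\psi(\tilde\sfu;[0,s])=\Var_\psi(u;[0,t])$, because $\Psi$ is additive along segments and $u(r+)$ is a limit of values of $u$. Hence
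\begin{equation}\label{eq:last2}
\Var_\psi(u;[0,t])=\int_{B\cap[0,s]}|\dot\sfu|_\psi\dd s'+\sum_{r\in J,\ r<t}\Psi\big(u(r+)-u(r)\big).
\end{equation}
Inserting \eqref{eq:last1} and \eqref{eq:last2} in \eqref{eq:parbal} gives \eqref{eq:balance}. \qed

\appendix
\section{\bf Large amplitudes}\label{s:app}

We prove Proposition~\ref{prop:large}, using only Section~\ref{s:setup} and the splitting \eqref{eq:split}. Since $V\subset L^{2p}$, the integrand in \eqref{eq:large} is bounded, and bounded time intervals can be ignored. In both cases the point is that, in a window where the energy $D$ is dissipated, frequencies below $1/D$ make an essentially bounded contribution to $u$.

\subsection{The case (W2)}
Fix $k\ge1$ and let $D=\sD(I_k^*)$. For $j\ge0$ put $e_j=\|(P_ju,P_jv)\|_X$. By \eqref{eq:bernstein} and \eqref{eq:split},
\[
\int_{I_k^*}\|P_jv\|_2\dd\tau\le C\big(2^jD+D^{1/2}\big).
\]
With $h=2^{-j}$, the equation gives
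\[
A^{1/2}P_ju=A^{1/2}P_j(u-u^h)+A^{-1/2}P_j\big(G^h-\partial_\tau v^h\big).
\]
Hence $\int_{I_k}\|A^{1/2}P_ju\|_2\dd\tau\le C\int_{I_k^*}\|P_jv\|_2\dd\tau+C2^{-j}$.

By \eqref{eq:apriori} and the linear energy estimate, $e_j$ is bounded and Lipschitz, uniformly in $j$. For such a function, $\sup_{I_k}e_j^2\le C\int_{I_k}e_j\dd\tau$. Using \eqref{eq:bernstein} again, we obtain on $I_k$
\[
\|P_ju\|_\infty\le Ce_j\le C\big(2^jD+D^{1/2}+2^{-j}\big)^{1/2} .
\]
Let $u_{\rm low}$ be the sum of $P_{-1}u$ and of all $P_ju$ with $j\ge0$ and $2^jD\le1$. Since $D^{1/4}(1+|\log D|)$ is bounded for $0<D\le1$, we have $\|u_{\rm low}\|_\infty\le K$ on $I_k$, for a constant $K$. This holds for $D=0$ as well.

For the remaining $j$ we use $\|P_ju\|_{2p}\le\|P_ju\|_2^{1/p}\|P_ju\|_\infty^{1-1/p}\le C2^{-j/p}$. Summing, we get
\[
\|\beta(u)\|_2\le\|u-u_{\rm low}\|_{2p}^p\le CD\qquad\text{on }I_k .
\]
Summation over $k$ and \eqref{eq:apriori} give \eqref{eq:large}.

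\subsection{The case (W3)}
Let $\sS(\tau)=A^{-1/2}\sin(\tau A^{1/2})$. After odd reflection across the faces of the box, $\sS(\tau)y$ is given by Kirchhoff's formula: it is $\tau$ times the mean of $y$ over spheres of radius $\tau$. Therefore
\begin{equation}\label{eq:kirch}
\|\sS(\tau)y\|_\infty\le\tau\|y\|_\infty,\qquad
\Big\|\int_0^1\varphi(\tau)\sS(\tau)y\dd\tau\Big\|_\infty\le C\sup_{0<\tau<1}\frac{|\varphi(\tau)|}{\tau}\,\|y\|_1 .
\end{equation}
By reflection and finite speed of propagation, the Strichartz estimates in $\R^3$ (see \cite{KT}) give
\begin{align}
\|\sS(\cdot)y\|_{L^3(0,1;L^6)}&\le C\|A^{-1/6}y\|_2, \label{eq:str1}\\
\|w\|_{L^4(0,1;L^{12})}&\le C\|(w,\dot w)(0)\|_X+C\int_0^1\|\ddot w+Aw\|_2\dd\tau . \label{eq:str2}
\end{align}

\smallskip\noindent\emph{Choice of the constants.}
Fix $\tau_0\ge2$, and let $D=\sD([\tau_0-1,\tau_0+1])$ and $u_*=(\rho*u)(\tau_0)$. The equation gives $\|Au_*\|_2\le C$. By \eqref{eq:interp}, there is a constant $K_0$ such that
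\[
\|\cos(\tau A^{1/2})u_*\|_\infty\le K_0\qquad\text{for all }\tau\in\R .
\]
Set $K=K_0+2$ and $N(I)=\int_I\|\beta(u)\|_2\dd\tau=\|(|u|-K)_+\|_{L^3(I;L^6)}^3$. We can write
\[
G=G_1+G_2-\xi^\sharp,\qquad|G_1|\le C_1,\qquad|G_2|\le C\beta(u).
\]
Fix $\delta\in(0,1/4]$ with $9\delta^2C_1\le1$. From now on constants may depend on $\delta$. Let
\[
I=[\tau_0,\tau_0+\delta],\qquad I'=[\tau_0-2\delta,\tau_0+\delta].
\]

\smallskip\noindent\emph{A representation formula.}
Take $0\le\theta\in C_c^\infty((\tau_0-2\delta,\tau_0-\delta))$ with integral $1$, a translate of a fixed function. Let $\Theta(\sigma)=\int_{-\infty}^\sigma\theta$. We average Duhamel's formula over its initial time, with weight $\theta$, and integrate by parts. For $\tau\in I$ this gives
\begin{equation}\label{eq:repr}
u(\tau)=\int\theta(\sigma)\cos\big((\tau-\sigma)A^{1/2}\big)u_*\dd\sigma+\int_{\tau_0-2\delta}^\tau\sS(\tau-\sigma)\big(\gamma+\Theta G\big)(\sigma)\dd\sigma ,
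\end{equation}
where $\gamma=2\theta v+\dot\theta\,(u-u_*)$. The difference $u(\sigma)-u_*$ is an average of integrals of $v$ over subintervals of $[\tau_0-1,\tau_0+1]$. So the splitting of $v$ induces a splitting $\gamma=\gamma^\sharp+\gamma^\flat$, with
\[
\int\|\gamma^\sharp\|_1\dd\sigma\le CD,\qquad\int\|\gamma^\sharp\|_2\dd\sigma\le C,\qquad\int\|\gamma^\flat\|_2\dd\sigma\le CD^{1/2} .
\]

\smallskip\noindent\emph{The estimate for small $D$.}
The first term in \eqref{eq:repr} is bounded by $K_0$ in $L^\infty$. By \eqref{eq:kirch}, the contribution of $G_1$ is bounded by $1$. By the energy estimate, the contributions of $\gamma^\flat$, $\xi^\sharp$, and $G_2$ are bounded in $L^\infty(I;L^6)$ by $CD^{1/2}+CN(I')$.

It remains to treat the free wave $z(\tau)=\int\sS(\tau-\sigma)\gamma^\sharp(\sigma)\dd\sigma$, $\tau\in\R$, which vanishes if $D=0$. For $\tau\in I$ only the values $\tau-\sigma\in[\delta,3\delta]$ occur. Hence, for $h\le\delta/2$, the second estimate in \eqref{eq:kirch} gives
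\[
\|z^h(\tau)\|_\infty\le C_2D/h\qquad\text{for }\tau\in I .
\]
On free waves, convolution with $\rho_h$ acts as the multiplier $\hat\rho(hA^{1/2})$, where $\hat\rho(\lambda)=\int\rho(s)\cos(\lambda s)\dd s$. Since $|1-\hat\rho(\lambda)|\le C\lambda^{1/3}$, estimate \eqref{eq:str1} yields
\[
\|z-z^h\|_{L^3(I;L^6)}\le Ch^{1/3} .
\]
If $D>0$ is small enough, we may take $h=C_2D$. The bounded contributions to $u$ then add up to at most $K_0+2=K$, and we conclude that
\begin{equation}\label{eq:N}
N(I)\le CD+CN(I')^3 .
\end{equation}

\smallskip\noindent\emph{Absorption.}
On $I'$ we have $(|u|-K)_+\le|u-u_*|$ and $\|u-u_*\|_1\le CD^{1/2}$. By \eqref{eq:str2} and the inequality $\|y\|_6\le\|y\|_1^{1/11}\|y\|_{12}^{10/11}$, it follows that $N(I')\le CD^{3/22}$. Thus there is a constant $D_0>0$ such that, for $D\le D_0$, estimate \eqref{eq:N} implies
\[
N(I)\le CD+\tfrac16N(I') .
\]
For $D>D_0$ the same inequality holds with a larger $C$, because $N(I)\le C$. We sum it over $\tau_0=2+i\delta$, $i=0,\dots,M$. Each $I'$ consists of three consecutive intervals of length $\delta$, and the numbers $D$ have bounded sum by \eqref{eq:apriori}. With $T=2+(M+1)\delta$, we obtain
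\[
N([2,T])\le C+\tfrac12N([2,T]).
\]
Letting $M\to\infty$ gives \eqref{eq:large}. \qed

\begin{thebibliography}{99}

\bibitem{Ago} V.~Agostiniani. Second order approximations of quasistatic evolution problems in finite dimension. \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 1125--1167.

\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CL} I.~Chueshov, I.~Lasiecka. Long-time behavior of second order evolution equations with nonlinear damping. \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{CET} P.~Constantin, W.~E, E.~S.~Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{DaS} C.~M.~Dafermos, M.~Slemrod. Asymptotic behavior of nonlinear contraction semigroups. \emph{J. Funct. Anal.} 13 (1973), 97--106.

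\bibitem{DS} G.~Dal Maso, R.~Scala. Quasistatic evolution in perfect plasticity as limit of dynamic processes. \emph{J. Dynam. Differential Equations} 26 (2014), 915--954.

\bibitem{Dav} E.~B.~Davies. \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem{EM} M.~Efendiev, A.~Mielke. On the rate-independent limit of systems with dry friction and small viscosity. \emph{J. Convex Anal.} 13 (2006), 151--167.

\bibitem{GG} P.~G\'erard, S.~Grellier. On a damped Szeg\H{o} equation (with an appendix in collaboration with Christian Klein). \emph{SIAM J. Math. Anal.} 52 (2020), 4391--4420.

\bibitem{GR} P.~Gidoni, F.~Riva. A vanishing-inertia analysis for finite-dimensional rate-independent systems with nonautonomous dissipation and an application to soft crawlers. \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem{Har} A.~Haraux. \emph{Semi-linear hyperbolic problems in bounded domains}. Mathematical Reports 3, Harwood, 1987.

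\bibitem{KT} M.~Keel, T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{LN} G.~Lazzaroni, L.~Nardini. On the quasistatic limit of dynamic evolutions for a peeling test in dimension one. \emph{J. Nonlinear Sci.} 28 (2018), 269--304.

\bibitem{MPM} A.~Mielke, A.~Petrov, J.~A.~C.~Martins. Convergence of solutions of kinetic variational inequalities in the rate-independent quasi-static limit. \emph{J. Math. Anal. Appl.} 348 (2008), 1012--1020.

\bibitem{MRS12} A.~Mielke, R.~Rossi, G.~Savar\'e. BV solutions and viscosity approximations of rate-independent systems. \emph{ESAIM Control Optim. Calc. Var.} 18 (2012), 36--80.

\bibitem{MRS16} A.~Mielke, R.~Rossi, G.~Savar\'e. Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems. \emph{J. Eur. Math. Soc.} 18 (2016), 2107--2165.

\bibitem{Riva} F.~Riva. On the approximation of quasistatic evolutions for the debonding of a thin film via vanishing inertia and viscosity. \emph{J. Nonlinear Sci.} 30 (2020), 903--951.

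\bibitem{RSS1} F.~Riva, G.~Scilla, F.~Solombrino. The notions of inertial balanced viscosity and inertial virtual viscosity solution for rate-independent systems. \emph{Adv. Calc. Var.} 16 (2023), 903--934.

\bibitem{RSS2} F.~Riva, G.~Scilla, F.~Solombrino. Inertial Balanced Viscosity (IBV) solutions to infinite-dimensional rate-independent systems. \emph{J. Funct. Anal.} (2025).

\bibitem{RRS} T.~Roche, R.~Rossi, U.~Stefanelli. Stability results for doubly nonlinear differential inclusions by variational convergence. \emph{SIAM J. Control Optim.} 52 (2014), 1071--1107. Section numbers refer to arXiv:1302.3948.

\bibitem{RMS} R.~Rossi, A.~Mielke, G.~Savar\'e. A metric approach to a class of doubly nonlinear evolution equations and applications. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 7 (2008), 97--169.

\bibitem{Tao} T.~Tao. Exploring the toolkit of Jean Bourgain. \emph{Bull. Amer. Math. Soc.} 58 (2021), 155--171.

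\end{thebibliography}

\end{document}
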